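\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\otil}{\widetilde{\mathcal{O}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}

\title{Learning to Incentivize Unknown Agents with Adversarial Arrivals:\\
Polynomial Regret and a Transition from $T^{2/3}$ to $\sqrt{T}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

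\begin{document}
\maketitle

\begin{abstract}
For $T$ rounds, a principal offers incentives on $N$ arms to agents of $K$ types who arrive in adversarial order, and sees only the arm that each agent takes. Existing regret bounds that are polynomial in $K$ and $N$ require the preferences of all types to be known. We remove this requirement. For greedy agents with \emph{unknown} preferences and arbitrary tie-breaking, we give an algorithm with regret $\otil(N^{7/3}(KT)^{2/3})$. The types need not be separated, frequent or identifiable. The exponent $2/3$ is optimal among bounds polynomial in $K$ and $N$, even for i.i.d.\ arrivals. We also show that $\sqrt{T}$ regret is attainable, but only with an exponential constant: for $K=\Theta(N)$, the minimax regret is $\min\{T^{2/3},2^{\Theta(N)}\sqrt{T}\}$ up to factors polynomial in $N$ and $\log T$. With two arms we obtain $\order(\sqrt{KT}\log T)$, which determines the regret of adversarial posted pricing with $K$ unknown valuations up to a logarithm. Finally, we prove a polynomial $T^{2/3}$ bound for $K$ unknown logit types. The guarantees are statistical; the algorithm is not computationally efficient.
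\end{abstract}

\section{Introduction}

In a repeated principal-agent problem, a principal pays agents to steer their choices and learns from what they do. A retailer who discounts products is a typical example. The retailer may believe that customers fall into a moderate number of segments, but usually does not know what each segment wants or which segment the current customer belongs to. The mix of segments can also change from day to day.

\citet{liu2025learning} introduced a model of this situation with $K$ agent types, $N$ arms and adversarial arrivals. When the best responses of all types are known, they obtain regret $\otil(K\sqrt{T})$. They identify learning without this knowledge as the ideal goal, and their results on it are discouraging. Against unknown greedy agents, a principal who may pay for only one arm can suffer linear regret. Against unknown agents who respond smoothly, their bound for general incentives scales as $T^{(N+1)/(N+2)}$, so the average regret becomes small only after exponentially many rounds in $N$. This leaves the following question.

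\begin{quote}
\emph{Can a principal who does not know the agents' preferences learn to incentivize them in a number of rounds polynomial in $K$ and $N$?}
\end{quote}

The obvious plan is to learn the types first and then use an algorithm for known types. However, types may be rare or arbitrarily close to each other, and observations carry no type labels. When the responses in two rounds differ, the principal cannot tell whether the incentive or the adversary caused the difference.

We show that the answer is nevertheless yes when the principal may pay for several arms. We also determine how the lack of knowledge changes the dependence on $T$.

\subsection{Problem Statement}

We use the general-incentive model of \citet{liu2025learning}. There are $N\ge2$ arms with a known reward vector $v\in[0,1]^N$. Before play begins, an adversary fixes preference vectors $\mu^1,\dots,\mu^K\in[0,1]^N$. The principal knows $K$ (an upper bound suffices) and the horizon $T\ge2$, but not these vectors.

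In round $t$ the adversary picks a type $j_t\in[K]$, possibly depending on earlier rounds. At the same time the principal picks an incentive $\pi_t\in[0,1]^N$. The agent takes an arm $i_t$, which is the only feedback, and the principal earns $v_{i_t}-\pi_{t,i_t}$. Let $U(\pi,j)$ be the principal's expected utility from offering $\pi$ to type $j$. The regret is
\[
R_T=\sup_{\pi\in[0,1]^N}\E\Big[\sum_{t=1}^T\big(U(\pi,j_t)-U(\pi_t,j_t)\big)\Big].
\]

\paragraph{Arm selection models.}
In the \emph{greedy choice model}, type $j$ takes an arm $b(\pi,j)\in\arg\max_i\{\mu^j_i+\pi_i\}$. The tie-breaking rule is unknown and may depend on $j$ and $\pi$. In the \emph{logit choice model} with known temperature $\beta>0$, type $j$ takes arm $i$ with probability proportional to $\exp((\mu^j_i+\pi_i)/\beta)$. This is a motivating example of the smooth model of \citet{liu2025learning}, and it satisfies their assumption with Lipschitz constant $L=\lceil1/\beta\rceil$.

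\subsection{Contributions}

\begin{table}[t]
\centering\small
\caption{Regret with general incentives. Here $M=\binom{N+K}{K}$, and tildes hide logarithmic factors. Entries marked $*$ are due to \citet{liu2025learning}. The entry marked $\dagger$ follows from \citet{cesa2019dynamic} for $K\ge3$ and $T\ge K^3$. The other entries are new.}
\label{tab:results}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
\textbf{Agent behavior}&\textbf{Upper bound}&\textbf{Lower bound}\\
\midrule
Known, greedy&$\otil(K\sqrt T)\ ^*$&--\\
Unknown, greedy&$\otil(\min\{N^{7/3}(KT)^{2/3},\,M^{\order(1)}\sqrt T\})$&$\widetilde\Omega(\min\{T^{2/3},\,2^{\min\{K,N\}/8}\sqrt T\})$\\
Unknown, greedy, $N=2$&$\order(\sqrt{KT}\log T)$&$\Omega(\sqrt{KT})\ ^\dagger$\\
Unknown, smooth&$\order(L^{N/(N+2)}T^{(N+1)/(N+2)})\ ^*$&--\\
Unknown, logit&$\otil(\poly(K,N,L)\,T^{2/3})$&--\\
\bottomrule
\end{tabular}
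\end{table}

Table~\ref{tab:results} lists the bounds. The main result, Theorem~\ref{thm:main}, is regret $\otil(N^{7/3}(KT)^{2/3})$ against unknown greedy agents. Average regret $\varepsilon$ is therefore reached after $\otil(K^2N^7/\varepsilon^3)$ rounds. Theorem~\ref{thm:lower} shows that no bound polynomial in $K$ and $N$ has a smaller exponent of $T$. This separates unknown types from known types.

For fixed $K$ and $N$, the exponent eventually drops to $1/2$ (Theorem~\ref{thm:sqrt}). Up to polynomial factors, our bounds place the transition between $T=2^{\Omega(\min\{K,N\})}$ and $T=\binom{N+K}{K}^{\order(1)}$. Both are $2^{\Theta(N)}$ when $K=\Theta(N)$. The upper bounds carry over to pricing for unit-demand buyers (Corollary~\ref{cor:pricing}). Theorem~\ref{thm:logit} gives polynomial regret for logit agents.

The main technical step is an inequality that exchanges a maximum and an expectation. Let $D(x)$ be the vector of choice probabilities at incentive $x$ for a \emph{random} mixture of $K$ greedy agents. Proposition~\ref{prop:key} shows that, on a fine grid with exponentially many points,
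\[
\E\max_x\|D(x)-\E D(x)\|_1\ \le\ \otil(KN^3)\cdot\max_x\big(\E\|D(x)-\E D(x)\|_1^2\big)^{1/2}.
\]
Nothing is assumed about the law of the mixture. So whenever the principal's beliefs are likely to be wrong somewhere, there is a single incentive that is informative.

\subsection{Related Work}

\citet{dogan2023repeated} and \citet{scheid2024incentivized} study how to incentivize one unknown agent. Adversarial arrivals of known types go back to the security games of \citet{balcan2015commitment}, and \citet{liu2025learning} is the work closest to ours. Broader models with unknown agents are harder. In general Bayesian Stackelberg games with unknown follower types, sublinear regret is impossible from observed actions alone \citep{bollini2026learning}. For contracts with $m$ outcomes and unrestricted agents, the minimax exponent is $m/(m+1)$ \citep{ai2026minimax}; see also \citet{zhu2023sample}.

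With two arms, the model contains online posted pricing \citep{kleinberg2003value}. \citet{cesa2019dynamic} consider $K$ unknown valuations. For i.i.d.\ buyers they prove an $\Omega(\sqrt{KT})$ lower bound, and an $\otil(\sqrt{KT})$ upper bound with an additive term that depends on the spacing of the valuations. Their adversarial $\order(\sqrt T)$ bound covers two valuations, one of which is known. In higher dimension, \citet{castiglioni2026sample} learn an arbitrary $n$-dimensional distribution function on a grid from $\varepsilon^{-3}\log^{\order(n)}(1/\varepsilon)$ one-bit observations of i.i.d.\ samples. Like them, we use dyadic decompositions. We do not nest the decompositions across coordinates, which is the source of their exponential factor. \citet{susan2022active} study active learning of the frequent types in a fixed mixture of rankings.

Our algorithm follows an existing template: exploration by optimization \citep{lattimore2021mirror,foster2022complexity} and the algorithmic information ratio \citep{xu2023bayesian}, which build on \citet{russo2016information}. \citet{liu2025hybrid} extended this template to environments with a fixed part and an adversarial part. Our contribution is the bound on the information ratio. Its proof uses determinant maximization, as in optimal design and barycentric spanners \citep{kiefer1960equivalence,awerbuch2008online}. It also uses the squaring device with which \citet{bazzi2009polylogarithmic} and \citet{razborov2009simple} turn a mean-square approximation into a one-sided one. The resulting inequality is related in spirit to the flat extension theorem of \citet{curto1996solution}, in which a low-rank moment matrix determines a measure.

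\section{Lower Bound for Greedy Choice Model}

We first show that polynomial dependence on $K$ and $N$ is incompatible with a $\sqrt T$ rate when the types are unknown.

\begin{theorem}\label{thm:lower}
Let $K\ge7$, $N\ge4$ and $T\ge2$. For every algorithm there is an instance of the greedy choice model, with i.i.d.\ arrivals and ties broken in the principal's favor, on which
\[
R_T=\Omega\left(\frac{\min\{T^{2/3},\ 2^{\min\{K,N\}/8}\sqrt T\}}{\log^3T}\right).
\]
\end{theorem}

Taking $K=N=\lceil2\log_2T\rceil+7$ rules out every bound of the form $\poly(K,N)\,T^\alpha$ with $\alpha<2/3$.

The proof is in Appendix~\ref{app:lower}; the idea is as follows. We arrange the arms in $m$ pairs. A base population makes it optimal to pay for exactly one arm of each pair, so it has $2^m$ optimal incentives. For a hidden string $s\in\{0,1\}^m$, we replace a small part of this population by $m+1$ new types. At every base optimum other than the one indexed by $s$, the new types take the same arms as the types they replaced, in permuted order. The principal sees no type labels and so sees no change. At the optimum indexed by $s$, one new type takes a more valuable arm. To find $s$, the principal must either try exponentially many optima or use incentives that are far from optimal.

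\section{Main Results for Greedy Choice Model}

Section~\ref{sec:algo} gives the algorithm and reduces its regret to a one-round inequality. Sections~\ref{sec:poly} and~\ref{sec:sqrt} prove two such inequalities, which give the $T^{2/3}$ and $\sqrt T$ bounds. For a measure $\nu$ on a finite set we write $\nu(f)=\sum_\theta\nu(\theta)f(\theta)$. We call $\nu$ \emph{$K$-sparse} if it has at most $K$ atoms. All random measures below take finitely many values.

\subsection{Algorithm for Unknown Agent Behavior}\label{sec:algo}

\paragraph{Tie Breaking.}
Let $n=T^2$. The principal draws $\xi$ uniformly from $[0,1/n]^N$ once, and uses only incentives in
\[
\Pi=\big\{\xi+k/n:\ k\in\{0,\dots,n-1\}^N\big\}.
\]
Call $\mu$ \emph{generic} if $\mu_i+x_i\ne\mu_l+x_l$ for all $x\in\Pi$ and $i\ne l$. Almost surely all $K$ true types are generic. We condition on such a $\xi$, so no tie occurs during play.

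\paragraph{Discretization.}
To compete with an arbitrary $\pi\in[0,1]^N$, we use the standard step of moving toward $v$ before rounding \citep{balcan2005mechanism,zhu2023sample}. Let $\hat\pi\in\Pi$ be within $1/n$ of $\pi+(v-\pi)/T$ in every coordinate. Suppose a type takes arm $i$ at $\pi$ and arm $l$ at $\hat\pi$. Adding its two optimality inequalities gives $\hat\pi_l-\pi_l\ge\hat\pi_i-\pi_i$, and hence $v_l-\pi_l\ge v_i-\pi_i-2/T$. Since $|\hat\pi_l-\pi_l|\le2/T$,
\begin{equation}\label{eq:round}
U(\hat\pi,j)\ge U(\pi,j)-4/T\qquad\text{for all }j,
\end{equation}
however ties are broken at $\pi$. This step needs general incentives. It is the reason the linear lower bound of \citet{liu2025learning} for single-arm incentives does not apply.

Let $\Theta$ be the set of best-response maps $\theta:\Pi\to[N]$ of generic vectors $\mu\in[0,1]^N$, and fix a representative $\mu$ for each map. The map is determined by the integer parts of the numbers $n(\mu_i+\xi_i)$ and an ordering of their fractional parts. Thus $|\Theta|\le(n+2)^NN!$, and
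\begin{equation}\label{eq:H}
H:=2\log|\Pi|+\log|\Theta|=\order(N\log(NT)).
\end{equation}

\paragraph{Reduction to a One-Round Inequality.}
The reduction applies to any finite sets $\Pi\subset[0,1]^N$ and $\Theta$ with $|\Pi|\ge2$, where type $\theta$ responds to $x$ by drawing an arm from a distribution $D_\theta(x)$. Put $u(x,\theta)=\langle v-x,D_\theta(x)\rangle\in[-1,1]$. For a measure $\nu$ on $\Theta$, define $D_\nu(x)$ and $u(x,\nu)$ by linearity.

A \emph{scenario} is a triple $(\pi,S,\theta)$ consisting of a comparator $\pi\in\Pi$, a list of types $S\in\Theta^K$, and an entry $\theta$ of $S$. The algorithm keeps weights on two parts of the scenario,
\[
h_1=\pi\in\calH_1:=\Pi,\qquad h_2=(\pi,S)\in\calH_2:=\Pi\times\Theta^K.
\]
It has one parameter $\lambda>0$, and sets $\lambda_1=\lambda$ and $\lambda_2=\lambda/K$. It starts with the uniform distributions $q_k$ on $\calH_k$ for $k=1,2$, and does the following in each round.
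\begin{enumerate}
\item Choose a distribution $p$ on $\Pi$ and distributions $Q_k(\cdot\mid x,i)$ on $\calH_k$, all with full support, that minimize within $1/T$ the quantity
\begin{equation}\label{eq:objective}
\max_{(\pi,S,\theta)}\ u(\pi,\theta)-\E_{x\sim p}\Big[u(x,\theta)+\sum_{k=1}^2\lambda_k\,\E_{i\sim D_\theta(x)}\log\frac{Q_k(h_k\mid x,i)}{q_k(h_k)}\Big].
\end{equation}
\item Offer $\pi_t\sim p$, observe $i_t$, and replace $q_k$ by $Q_k(\cdot\mid\pi_t,i_t)$ for $k=1,2$.
\end{enumerate}

A \emph{belief} is a distribution over scenarios. Given a belief, let $\bar\nu$ be the law of $\theta$, and let $\nu_k$ be its conditional law given $h_k$. Then $\nu_1$ and $\nu_2$ are random probability measures with mean $\bar\nu$, and $\nu_2$ is always $K$-sparse. Define the deterministic functions
\[
\sigma_k(x)=\big(\E\|D_{\nu_k}(x)-D_{\bar\nu}(x)\|_1^2\big)^{1/2},\qquad
\omega(x)=\big(\sigma_1(x)^2+\sigma_2(x)^2/K\big)^{1/2}.
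\]
The \emph{gap} of the belief is $\Gamma=\E[u(\pi,\theta)-u(\pi,\bar\nu)]$. Since $\pi$ is a function of $h_k$,
\begin{equation}\label{eq:gap}
\Gamma\le\E\|D_{\nu_k}(\pi)-D_{\bar\nu}(\pi)\|_1\qquad(k=1,2).
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $C\ge1$ and $H=2\log|\Pi|+\log|\Theta|$. Suppose all arrivals come from a fixed list in $\Theta^K$. For a suitable $\lambda$, the expected regret against each fixed incentive in $\Pi$ is at most
\begin{enumerate}
\item[(a)] $6(C^2H)^{1/3}T^{2/3}$, if every belief satisfies $\Gamma\le C\big(\max_x\omega(x)+1/T\big)$;
\item[(b)] $4C\sqrt{HT}$, if every belief satisfies $\Gamma\le C\big((\E\,\omega(\pi)^2)^{1/2}+1/T\big)$.
\end{enumerate}
\end{lemma}

The proof follows the template credited above and is given in Appendix~\ref{app:technical}.

\subsection{Regret Polynomial in the Numbers of Types and Arms}\label{sec:poly}

The mean $\bar\nu$ can have exponentially many atoms. The next lemma shows that it still behaves like a measure of low rank when the moments of the sparse measures fluctuate little.

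\begin{lemma}\label{lem:spanner}
Let $\nu$ be a random nonnegative $K$-sparse measure on a finite set, with mean $\bar\nu$. Let $\calF$ be a finite family of real functions, and let $\sigma>0$ satisfy $\Var\nu(ff')\le\sigma^2$ for all $f,f'\in\calF$. Then there is a deterministic list $(\psi_b)$ of fewer than $4K$ members of $\calF$, possibly with repetitions, such that every $f\in\calF$ has coefficients $(c_b)$ with
\[
\|c\|_2\le1,\qquad \bar\nu\Big(\big(f-\textstyle\sum_bc_b\psi_b\big)^2\Big)\le7\sqrt K\,\sigma .
\]
\end{lemma}

\begin{proof}
Work in the Euclidean space $L^2(\bar\nu)$ and put $\delta=7\sqrt K\sigma$. For a list $B$ of members of $\calF$, let $V_B=\delta I+\sum_{\psi\in B}\psi\otimes\psi$. Choose $B$ to maximize $2^{-|B|}\det V_B$. A maximizer exists because the determinant grows only polynomially in $|B|$. Write $V=V_B$.

Appending $f$ multiplies the determinant by $1+\langle f,V^{-1}f\rangle$, so $\langle f,V^{-1}f\rangle\le1$. With $c_b=\langle\psi_b,V^{-1}f\rangle$ we have
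\[
f-\sum_bc_b\psi_b=\delta V^{-1}f,\qquad \|c\|_2^2+\delta\|V^{-1}f\|^2=\langle f,V^{-1}f\rangle\le1 .
\]
This gives both inequalities.

It remains to bound $|B|$. Deleting an entry $\psi$ multiplies the determinant by $1-\langle\psi,V^{-1}\psi\rangle$, so $\langle\psi,V^{-1}\psi\rangle\ge1/2$. Suppose $B$ has a sublist $B'$ of length $4K$. Let $\bar G$ be its Gram matrix under $\bar\nu$, with eigenvalues $\kappa_1\ge\dots\ge\kappa_{4K}\ge0$. Since $V_{B'}\preceq V$,
\begin{equation}\label{eq:trace}
2K\le\sum_{\psi\in B'}\langle\psi,V_{B'}^{-1}\psi\rangle=\sum_r\frac{\kappa_r}{\kappa_r+\delta}\le K+\frac1\delta\sum_{r>K}\kappa_r .
\end{equation}
The Gram matrix $G$ of $B'$ under $\nu$ has rank at most $K$, and $\E\|G-\bar G\|_F^2\le(4K\sigma)^2$. By the Eckart--Young theorem, $\sum_{r>K}\kappa_r^2\le(4K\sigma)^2$. Hence $\sum_{r>K}\kappa_r\le\sqrt{3K}\cdot4K\sigma<K\delta$, which contradicts \eqref{eq:trace}.
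\end{proof}

We now return to the greedy sets $\Pi$ and $\Theta$. Let $\Lambda=\lceil\log_2(2n)\rceil$.

\begin{proposition}\label{prop:key}
Let $\nu$ and $\nu'$ be random probability measures on $\Theta$ with the same mean $\bar\nu$, where $\nu'$ is $K$-sparse. Suppose that for every $x\in\Pi$,
\[
\E\|D_{\nu}(x)-D_{\bar\nu}(x)\|_1^2\le\sigma^2,\qquad \E\|D_{\nu'}(x)-D_{\bar\nu}(x)\|_1^2\le(\sigma')^2,
\]
where $\sigma,\sigma'\ge0$. Then
\[
\E\max_{x\in\Pi}\|D_\nu(x)-D_{\bar\nu}(x)\|_1\le56N^3\Lambda^2\big(K\sigma+\sqrt K\sigma'\big).
\]
\end{proposition}

\begin{proof}
By a limiting argument we may assume $\sigma'>0$. Fix an arm $i$. We will bound the indicator of choosing $i$ at any incentive by the square of a linear combination of a few fixed functions.

\emph{Step 1: products of choice indicators are choice indicators.}
Let $x=\xi+k/n$ and $d=k-k_i\mathbf 1$. A type with representative $\mu$ takes $i$ at $x$ exactly when
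\[
d_l<n(\mu_i+\xi_i-\mu_l-\xi_l)\qquad\text{for all }l\ne i.
\]
Let $\phi_d:\Theta\to\{0,1\}$ be the indicator of this event. As $x$ ranges over $\Pi$, the vector $d$ ranges over
\[
\calL=\{d\in\mathbb Z^N:\ d_i=0,\ \ d_l-d_{l'}\le n-1\text{ for all }l,l'\}.
\]
This set is closed under coordinatewise maximum, and $\phi_d\phi_{d'}=\phi_{d\vee d'}$. So the family $\calC=\{\phi_d:d\in\calL\}\cup\{1\}$ is closed under products. By assumption, $\nu(\phi)$ and $\nu'(\phi)$ have standard deviations at most $\sigma$ and $\sigma'$ for every $\phi\in\calC$.

\emph{Step 2: factorization.}
For $l\ne i$ and an integer $a$ with $|a|\le n-1$, let $d^{l,a}\in\calL$ have $i$th entry $0$, $l$th entry $a$, and all other entries $\max\{a,0\}-(n-1)$. Put $g_{l,a}=\phi_{d^{l,a}}$ and $g_{l,-n}=1$. The vector $d^{l,a}$ increases with $a$, so $g_{l,a}$ decreases with $a$. Every $d\in\calL$ satisfies $d^{l,d_l}\le d$, with equality in coordinate $l$. Therefore
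\begin{equation}\label{eq:factor}
\phi_d=\prod_{l\ne i}g_{l,d_l}.
\end{equation}
For $0\le r<\Lambda$, an \emph{$(l,r)$-slab} is a function $g_{l,\,-n+t2^r}-g_{l,\,-n+(t+1)2^r}$, where $t\ge0$ is an integer and $(t+1)2^r<2n$. For fixed $(l,r)$, the slabs are indicators of disjoint sets. By the binary expansion of $a+n$, the function $1-g_{l,a}$ is a sum of $(l,r)$-slabs, with at most one for each $r$.

\emph{Step 3: a short list.}
Let $\calF_{l,r}$ consist of all products of an $(l,r)$-slab and a member of $\calC$. The product of any two functions from these families, or from $\{1\}$, is a signed sum of at most four members of $\calC$. Its integrals under $\nu$ and $\nu'$ thus have standard deviations at most $4\sigma$ and $4\sigma'$.

Apply Lemma~\ref{lem:spanner} to $\nu'$ and each $\calF_{l,r}$. Every member $\chi\phi$ of $\calF_{l,r}$, where $\chi$ is a slab, has an approximation with squared $L^2(\bar\nu)$ error at most $\delta=28\sqrt K\sigma'$. We may take this approximation to vanish wherever $\chi$ does. Indeed, multiplying it by $\chi$ deletes the terms belonging to other slabs, and increases neither the error nor the coefficient norm.

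Put $P=N\Lambda$. Let $(\psi_b)$ be the concatenation of all these lists and the constant $1$. It has at most $4KP$ entries. The random matrix $\Delta_{bb'}=(\nu-\bar\nu)(\psi_b\psi_{b'})$ therefore satisfies
\begin{equation}\label{eq:frob}
\E\|\Delta\|_F\le16KP\sigma .
\end{equation}

\emph{Step 4: squaring.}
Let $f=\phi_d$ for any $d\in\calL$. By \eqref{eq:factor},
\[
1-f=\sum_{l\ne i}(1-g_{l,d_l})\prod_{l'<l,\ l'\ne i}g_{l',d_{l'}} .
\]
Expand each $1-g_{l,d_l}$ into slabs. This writes $1-f$ as a sum with at most one term from each $\calF_{l,r}$. All the slabs that occur vanish on $\{f=1\}$. Replace each term by its approximation from Step~3, and call the resulting sum $1-\tilde f$. Then
\[
\tilde f=\sum_bc_b\psi_b\ \text{ with }\ \|c\|_2^2\le P,\qquad \bar\nu\big((\tilde f-f)^2\big)\le P^2\delta,\qquad \tilde f=1\text{ on }\{f=1\}.
\]
The last property gives the pointwise identity $\tilde f^2=f+(\tilde f-f)^2$. Since $\nu$ is nonnegative,
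\[
\nu(f)-\bar\nu(f)\le(\nu-\bar\nu)(\tilde f^2)+\bar\nu\big((\tilde f-f)^2\big)\le P\|\Delta\|_F+P^2\delta .
\]
The right side is nonnegative and does not depend on $d$. By \eqref{eq:frob},
\[
\E\max_{x\in\Pi}\big(D_\nu(x)_i-D_{\bar\nu}(x)_i\big)_+\le P^2\big(16K\sigma+28\sqrt K\sigma'\big).
\]
The $\ell_1$ distance between two distributions is twice the sum of the positive parts of their difference. Summing over $i$ completes the proof.
\end{proof}

Apply the proposition with $\nu=\nu_1$, $\nu'=\nu_2$, $\sigma=\max_x\omega(x)$ and $\sigma'=\sqrt K\sigma$. By \eqref{eq:gap}, Lemma~\ref{lem:reduction}(a) applies with $C=112KN^3\Lambda^2$. Together with \eqref{eq:round} and \eqref{eq:H}, this proves our main result.

\begin{theorem}\label{thm:main}
In the greedy choice model with general incentives, $K$ unknown types, arbitrary tie-breaking and adversarial arrivals, there is an algorithm with
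\[
R_T=\order\big(N^{7/3}(KT)^{2/3}\log^{5/3}(NT)\big).
\]
\end{theorem}

\subsection{Square-Root Regret for Long Horizons}\label{sec:sqrt}

The informative incentive supplied by Proposition~\ref{prop:key} may be expensive to offer. We now show that the candidate comparators are themselves informative, at the cost of an exponential factor.

\begin{theorem}\label{thm:sqrt}
In the setting of Theorem~\ref{thm:main}, there is an algorithm with
\[
R_T\le\binom{N+K}{K}^{\order(1)}\sqrt T\log T .
\]
For $N=2$ there is an algorithm with $R_T=\order(\sqrt{KT}\log T)$.
\end{theorem}

\begin{proof}
We verify the condition of Lemma~\ref{lem:reduction}(b). We use the following revealed-preference property: if $\theta\in\Theta$ changes its arm when the incentive moves from $x$ to $x'$, then $x'-x$ is strictly larger at the new arm than at the old one.

Fix a belief and put $\bar\omega=(\E\,\omega(\pi)^2)^{1/2}$. Since $\E\,\sigma_2(\pi)^2\le K\bar\omega^2$, some fixed value $\nu^0$ of $\nu_2$ satisfies
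\[
\E\,\eta(\pi)\le\sqrt K\,\bar\omega,\qquad\text{where }\eta(x)=\|D_{\nu^0}(x)-D_{\bar\nu}(x)\|_1 .
\]
The map $D_{\nu^0}$ takes at most $\binom{N+K-1}{K}$ values on $\Pi$. To see this, suppose each arm is chosen by the same number of atoms of $\nu^0$ at $x$ as at $x'$. The sum of $x'-x$ over the chosen arms is then the same at both incentives, so by revealed preference no atom changes its arm.

\emph{Labels.}
Let $(k,d)=(1,N)$ if $N\le\max\{K,2\}$, and $(k,d)=(2,2K)$ otherwise. In both cases the random vector $G=D_{\nu_k}(\pi)-D_{\nu^0}(\pi)$ has at most $d$ nonzero entries.

If $\|G\|_\infty<1/T$, set $\tau=0$. Otherwise consider the $4d$ largest powers of two $\tau$ with $\tau\le\|G\|_\infty$. Over these values, the quantities $\sum_{i:|G_i|<\tau}|G_i|/\tau$ add up to at most $2d$. So we can choose one of them with
\begin{equation}\label{eq:small}
\sum_{i:\,|G_i|<\tau}|G_i|\le\tau/2 .
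\end{equation}
In all cases $\|G\|_1\le d(16^d\tau+1/T)$.

Call an outcome \emph{good} if $\tau>4\eta(\pi)$. In a good outcome, call arm $i$ \emph{large} if $|G_i|\ge\tau$. The \emph{label} of a good outcome consists of $D_{\nu^0}(\pi)$, $\tau$, the set of large arms, and the signs of $G$ on these arms.

Let $M=\binom{N+K}{K}$. If $k=1$, there are at most $3^N$ signed sets of arms. If $k=2$, then $G$ has at most $K$ positive and $K$ negative entries, so there are at most $M^2$. There are $\order(d+\log T)$ possible values of $\tau$. Since $2^{\min\{K,N\}}\le M$, the number $J$ of labels is at most $M^{\order(1)}\log T$. For $N=2$ we have $J=\order(K\log T)$.

\emph{Two outcomes with the same label.}
Let $(\pi,\nu_k)$ and $(\pi',\nu_k')$ be independent copies. Suppose both are good and have the same label. Sort the arms in nonincreasing order of $\pi'-\pi$, and let $A$ be the shortest initial segment that contains a large arm. By revealed preference, every mixture chooses from $A$ at least as often at $\pi'$ as at $\pi$.

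Suppose the large arm in $A$ has positive sign. Then $\sum_{i\in A}G_i\ge\tau/2$ by \eqref{eq:small}. Since $D_{\nu^0}(\pi)=D_{\nu^0}(\pi')$, it follows that $\|D_{\nu_k}(\pi')-D_{\nu^0}(\pi')\|_1\ge\tau/2$. If the sign is negative, then $\sum_{i\in A}G'_i\le-\tau/2$, and in the same way $\|D_{\nu'_k}(\pi)-D_{\nu^0}(\pi)\|_1\ge\tau/2$. Both outcomes are good, so
\[
\max\big\{\|D_{\nu_k}(\pi')-D_{\bar\nu}(\pi')\|_1,\ \|D_{\nu'_k}(\pi)-D_{\bar\nu}(\pi)\|_1\big\}\ge\tau/4 .
\]
Squaring, taking expectations and applying Cauchy--Schwarz over the labels $\ell$ gives
\[
2\,\E\,\sigma_k(\pi)^2\ge\frac1{16}\sum_\ell\Pr(\ell)^2\tau_\ell^2\ge\frac{(\E[\tau\mathbf 1_{\rm good}])^2}{16J}.
\]

\emph{Conclusion.}
We have $\E\,\sigma_k(\pi)^2\le K^{k-1}\bar\omega^2$, and $\tau\le4\eta(\pi)$ on outcomes that are not good. Hence $\E\tau\le(\sqrt{32JK^{k-1}}+4\sqrt K)\,\bar\omega$. By \eqref{eq:gap}, $\Gamma\le\E\|G\|_1+\E\,\eta(\pi)$. So Lemma~\ref{lem:reduction}(b) applies with
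\[
C=\order\big(d\,16^d(\sqrt{JK^{k-1}}+\sqrt K)\big).
\]
As $d\le2\min\{K,N\}$, this is $M^{\order(1)}\sqrt{\log T}$. For $N=2$ it is $\order(\sqrt{K\log T})$. The theorem follows from \eqref{eq:round} and \eqref{eq:H}.
\end{proof}

\begin{corollary}\label{cor:pricing}
A seller posts prices for $m$ items to unit-demand buyers and observes their purchases. The buyers' valuations are chosen adversarially from an unknown set of $K$ vectors in $[0,1]^m$. The seller can guarantee regret $\otil(m^{7/3}(KT)^{2/3})$ against the best fixed prices. For one item, the seller can guarantee $\order(\sqrt{KT}\log T)$.
\end{corollary}

\begin{proof}
Let $N=m+1$ and $v=(1,\dots,1,0)$, where arm $N$ means no purchase. Represent the valuation $w$ by $\mu=(w,1)$. Implement $\pi$ by the prices $1-\pi_i+\pi_N$, where a price above $1$ withholds the item. The buyer then chooses as a greedy agent does, and the revenue equals the principal's utility plus $\pi_N\ge0$. Every price vector in $[0,1]^m$ arises with $\pi_N=0$. So the seller's regret is at most $R_T$.
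\end{proof}

\section{Main Results for Logit Choice Model}

For logit agents, a product of two choice probabilities is no longer a choice probability. There is a different multiplicative structure. In the variables $z_l=e^{\pi_l/\beta}$, a logit probability is a known multiple of a Laplace transform, and multiplying exponentials corresponds to adding their arguments. The difficulty is that the sums must still be feasible incentives. The next proposition handles this by using no exponent larger than two. Its proof is in Appendix~\ref{app:moments}.

\begin{proposition}\label{prop:moments}
Let $g_1,\dots,g_n$ be $[0,1]$-valued functions on a finite set. Let $\nu$ be a random nonnegative $K$-sparse measure on this set, with mean $\bar\nu$. Suppose $\Var\nu(\prod_lg_l^{\alpha_l})\le\sigma^2$ for all $\alpha\in\{0,1,2\}^n$, where $\sigma>0$. Then
\[
\E\max_{A\subseteq[n]}\Big|(\nu-\bar\nu)\Big(\prod_{l\in A}g_l^2\Big)\Big|=\order(K^3n^2\sigma).
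\]
\end{proposition}

\paragraph{Discretization.}
If $(\mu+\pi)/\beta$ changes by at most $\zeta$ in every coordinate, the logit distribution changes by at most $\zeta$ in $\ell_1$. Let $\Theta$ be the grid of mesh $1/(LT^2)$ in $[0,1]^N$, and round each true type to $\Theta$. The original and rounded interactions can be coupled to agree with probability at least $1-1/T$. Rounding thus changes the regret by $\order(1)$.

For each arm $i$ and each $a\in\{0,\dots,L-1\}$, consider the box of incentives with $\pi_i\in[a/L,(a+1)/L]$. In the variables $z$, this is a box $\prod_l[z_l^-,z_l^+]$ with $1\le z_l^-<z_l^+\le e^L$ and $z_i^+\le e\,z_i^-$. Parametrize it by $z_l=z_l^-+y_l(z_l^+-z_l^-)$ with $y\in[0,1]^N$. Let $B=\lceil\log_2(e^LT)\rceil$, and let $\Pi$ consist of the points with $y\in2^{-B-1}\mathbb Z^N$ in all $NL$ boxes. Then $H=\order(N(L+\log T))$. Changing every $y_l$ by at most $2^{-B}$ changes any choice distribution by at most $1/T$.

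\paragraph{Algorithm and its Regret Guarantee.}
We run the algorithm of Section~\ref{sec:algo} on these sets. Fix a belief and one of the boxes for arm $i$. On this box, type $\theta$ satisfies
\[
\frac{z_i^-}{z_i}\,D_\theta(\pi)_i=\frac{e^{\theta_i/\beta}z_i^-}{\sum_le^{\theta_l/\beta}z_l}=\frac{w_\theta}{1+\langle b_\theta,y\rangle}
\]
for some $w_\theta\in[0,1]$ and $b_\theta\in[0,\infty)^N$ that do not depend on $y$. Lemma~\ref{lem:exp} gives $J=\order(\log^2T)$ positive pairs $(c_s,\tau_s)$ such that $\sum_sc_se^{-\tau_sx}$ is within $1/T$ of $1/(1+x)$ for all $x\ge0$. On $\Theta\times[J]$, define
\[
\nu(\theta,s)=\nu_2(\theta)\,w_\theta\,c_s,\qquad g_{l,r}(\theta,s)=\exp\big(-\tau_s\,b_{\theta,l}\,2^{-r-1}\big)\quad(l\in[N],\ r\in[B]).
\]
The measure $\nu$ is $KJ$-sparse. Exponents $\alpha_{l,r}\in\{0,1,2\}$ correspond to the incentive $x\in\Pi$ with $y_l=\sum_r\alpha_{l,r}2^{-r-1}<1$, and
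\begin{equation}\label{eq:logitmoment}
\Big|\nu\Big(\prod_{l,r}g_{l,r}^{\alpha_{l,r}}\Big)-\frac{z_i^-}{z_i}D_{\nu_2}(x)_i\Big|\le\frac1T .
\end{equation}
Hence Proposition~\ref{prop:moments} applies with $n=NB$, sparsity $KJ$, and $\sigma=\sqrt K\max_x\omega(x)+1/T$.

Exponents in $\{0,2\}$ give every $y\in2^{-B}\mathbb Z^N\cap[0,1)^N$, and every point of the box is within $2^{-B}$ of such a $y$. Using \eqref{eq:logitmoment} again, together with $z_i\le e\,z_i^-$, we get
\[
\E\sup_{x\text{ in the box}}\big|D_{\nu_2}(x)_i-D_{\bar\nu}(x)_i\big|=\order\big((KJ)^3(NB)^2\sigma\big).
\]
Now sum over the $NL$ boxes and use \eqref{eq:gap} with $k=2$. This shows that Lemma~\ref{lem:reduction}(a) applies with $C=\order(K^{7/2}N^3LJ^3B^2)$, and proves the following theorem.

\begin{theorem}\label{thm:logit}
In the logit choice model with general incentives, known temperature $\beta$, $K$ unknown types and adversarial arrivals, there is an algorithm with
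\[
R_T\le\poly(K,N,L,\log T)\cdot T^{2/3},\qquad L=\lceil1/\beta\rceil .
\]
\end{theorem}

\section{Conclusion}

With general incentives, polynomial regret under adversarial arrivals does not require knowing the agents' preferences. For greedy agents, the lack of this knowledge raises the best exponent among polynomial bounds from $1/2$ to exactly $2/3$. The exponent $1/2$ returns at exponentially long horizons.

Several questions remain open. We do not claim that the powers of $K$ and $N$ in Theorem~\ref{thm:main} are optimal. When $K$ and $N$ are far apart, our bounds on the transition point differ by a logarithmic factor in the exponent. The logit result assumes a common known temperature, and we prove no lower bound for it. Finally, the algorithm solves a convex program of exponential size. Some computational obstacle is unavoidable, because unit-demand pricing is APX-hard even with known types \citep{guruswami2005profit}. It would be useful to have an algorithm that is efficient given an oracle for that offline problem.

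\appendix

\section{Technical Lemmas}\label{app:technical}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Use the variables $p(x)$ and $W_k(h,x,i)=p(x)Q_k(h\mid x,i)$. They range over a convex set. For each scenario, the expression in \eqref{eq:objective} is finite and convex in these variables, because $p\log(p/W)$ is jointly convex. There are finitely many scenarios. By the minimax theorem for finitely many convex functions on a convex set, the infimum of \eqref{eq:objective} equals the supremum, over beliefs, of the infimum of its average under the belief.

Fix a belief. Let $Q_k(\cdot\mid x,i)$ be the posterior law of $h_k$ after observing $i\sim D_\theta(x)$, defined arbitrarily if $i$ has probability zero. For each $x$, Pinsker's inequality gives
\[
\E\log\frac{Q_k(h_k\mid x,i)}{q_k(h_k)}
=\E\,\KL\big(D_{\nu_k}(x)\,\|\,D_{\bar\nu}(x)\big)+\KL\big(\mathrm{law}(h_k)\,\|\,q_k\big)\ge\tfrac12\sigma_k(x)^2 .
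\]
Mixing $p$ and $Q_k$ with a vanishing amount of the uniform distribution gives them full support without changing the limiting value. So for all $q_1,q_2$, the infimum of \eqref{eq:objective} is at most
\[
V=\sup_{\text{beliefs}}\ \min_p\Big\{\E\,u(\pi,\theta)-\E_{x\sim p}\big[u(x,\bar\nu)+\tfrac\lambda2\omega(x)^2\big]\Big\}.
\]
In round $t$, apply this bound to the scenario formed by the fixed comparator, the true list and the arriving type. Then $h_1$ and $h_2$ are the same in all rounds, so the logarithms telescope in expectation. The regret is therefore at most
\[
TV+1+\sum_k\lambda_k\log|\calH_k|\le TV+1+\lambda H.
\]

For (a), let $\gamma=(C^2H/T)^{1/3}$. If $\gamma>1$, the claim follows from the trivial bound $2T$. Otherwise let $p$ put weight $1-\gamma$ on the law of $\pi$ and weight $\gamma$ on a maximizer of $\omega$. The expression in braces is then at most
\[
\Gamma+2\gamma-\frac{\lambda\gamma}2\max_x\omega(x)^2\le\frac CT+2\gamma+\frac{C^2}{2\lambda\gamma}.
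\]
With $\lambda=\gamma T/H$, the regret is at most $C+1+\frac72\gamma T$. Since $H\ge1$ and $\gamma\le1$, we have $1\le C\le\gamma T$. This proves (a).

For (b), let $p$ be the law of $\pi$. Then $V\le C/T+C^2/(2\lambda)$. With $\lambda=C\sqrt{T/H}$, the regret is at most $C+1+\frac32C\sqrt{HT}\le4C\sqrt{HT}$.
\end{proof}

The next fact is classical; see \citet{braess2005approximation} for sharp estimates. We include a short proof.

\begin{lemma}\label{lem:exp}
For $T\ge2$ there are $J=\order(\log^2T)$ pairs $c_s,\tau_s>0$ such that $\big|\frac1{1+x}-\sum_sc_se^{-\tau_sx}\big|\le1/T$ for all $x\ge0$.
\end{lemma}

\begin{proof}
We have $1/(1+x)=\int_0^\infty e^{-\tau x}e^{-\tau}\,d\tau$. Cover $[1/(4T),\log(4T)]$ by $\order(\log T)$ consecutive intervals of the form $[t,2t]$. The rest of the integral is at most $1/(2T)$. On $[t,2t]$, expand
\[
e^{-\tau x}=e^{-2tx}\sum_{k\ge0}\frac{((2t-\tau)x)^k}{k!}.
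\]
The terms with $k\ge d$ add up to at most $2^{-d}e^{-2tx}\sum_k(2tx)^k/k!=2^{-d}$. On each interval, use the $d$-point Gauss rule for the measure $e^{-\tau}d\tau$. Its weights are positive, and it is exact on polynomials of degree below $d$. The total quadrature error is thus at most $2\cdot2^{-d}$. Take $d=\lceil\log_2(4T)\rceil$.
\end{proof}

\section{Lower Bound for Greedy Model with Unknown Agent Types}\label{app:lower}

Let $m\ge1$ satisfy $2m+2\le N$ and $4m+3\le K$. We prove that every algorithm has an instance with
\begin{equation}\label{eq:lower}
R_T\ge\frac{\min\{T^{2/3},\,2^{m/2}\sqrt T\}}{800m^3}.
\end{equation}
Theorem~\ref{thm:lower} follows by taking $m=\min\{\lfloor(N-2)/2\rfloor,\lfloor(K-3)/4\rfloor,\lceil\log_2T\rceil\}$. Set
\[
w=\frac1{3m+2},\qquad \kappa=\frac1{16m},\qquad \varepsilon=\frac{\min\{T^{-1/3},\,2^{m/2}T^{-1/2}\}}{320m^3}.
\]
These values satisfy $2(m+1)\varepsilon\le1/(80m^2)\le w\kappa$.

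There is an arm $o$ with reward $0$. There are also an arm $g$ and arms $(l,b)$, for $l\in[m]$ and $b\in\{0,1\}$, all with reward $1$. Any remaining arms have reward $0$. Preferences that we do not specify are $0$. Ties go to the arm with larger utility for the principal, then to the smaller incentive, then to the smaller index. Every type below has preference $1$ for some named arm. The remaining arms are therefore never chosen, and we ignore them.

\paragraph{Construction of Instance $I_0$.}
There are $3m+2$ types, each arriving with probability $w$. For each of the $2m+2$ named arms, a \emph{captive} type has preference $1$ for that arm and always takes it. For each $l\in[m]$, a \emph{selector} $A_l$ has preference $1$ for $o$, and preference $3/4$ for each of $(l,0)$ and $(l,1)$.

For $z\in\{0,1\}^m$, let $x^z$ pay $1/4$ on the arms $(l,z_l)$ and $0$ elsewhere. Write $U_0(\pi)$ for the expected utility in $I_0$. All the $x^z$ have the same utility $U^*$, and
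\[
U^*-U_0(\pi)=w\Big[\pi_o+\pi_g+\sum_{l=1}^m\Big(\tfrac12+\pi_{l,0}+\pi_{l,1}-U(\pi,A_l)\Big)\Big].
\]
If $A_l$ takes $(l,b)$, then $\pi_{l,b}\ge1/4$, and the $l$th summand equals $2(\pi_{l,b}-\frac14)+\pi_{l,1-b}$. Otherwise $A_l$ takes $o$ or an arm with incentive $1$, and the summand is at least $1/2$. So $U^*$ is the optimal utility.

Call $\pi$ \emph{cheap} if $U^*-U_0(\pi)<w\kappa$. For a cheap $\pi$, there is a unique $z$ such that all coordinates of $\pi-x^z$ lie in $[0,\kappa)$, and each $A_l$ takes $(l,z_l)$. Let $\calZ_z$ be the set of cheap incentives with this $z$.

\paragraph{Construction of Instance $I_s$.}
For $s\in\{0,1\}^m$, define $m+1$ new types $B_0,\dots,B_m$. Each has a \emph{fallback} arm with preference $1$. The fallback is $g$ for $B_0$ and $o$ for the others. Each also has a list of arms:
\[
B_0:\ (1,1-s_1),\dots,(m,1-s_m);\qquad
B_j:\ (j,s_j),(j+1,1-s_{j+1}),\dots,(m,1-s_m).
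\]
A listed arm in pair $l$ has preference $\frac34+2\kappa(m+1-l)\le\frac78$. To obtain $I_s$ from $I_0$, remove probability $\varepsilon$ from each selector and from the captive of $o$, and give probability $\varepsilon$ to each $B_j$. This instance has $4m+3$ types.

Let $\pi\in\calZ_z$. To a new type, a listed arm of the form $(l,z_l)$ is worth $1+2\kappa(m+1-l)$ plus an amount in $[0,\kappa)$. The fallback is worth an amount in $[1,1+\kappa)$. Every other named arm is worth less than $1$. So the type takes the first arm of the form $(l,z_l)$ on its list, or its fallback if there is none.

Let $l_1<\dots<l_r$ be the positions where $z$ and $s$ differ. If $z_j=s_j$, then $B_j$ takes $(j,z_j)$. If $r\ge1$, the other new types choose as follows:
\[
B_0\to(l_1,z_{l_1}),\qquad B_{l_a}\to(l_{a+1},z_{l_{a+1}})\ \ (a<r),\qquad B_{l_r}\to o .
\]
Together, the new types then take $o$ and each $(l,z_l)$ exactly once, as the removed types did. Hence \emph{$I_s$ and $I_0$ have the same choice distribution on $\calZ_z$ for every $z\ne s$}. If $z=s$, then $B_0$ takes $g$. Writing $U_s$ for the expected utility in $I_s$, we get $U_s(x^s)=U^*+\varepsilon$.

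\paragraph{Proof of Lower Bound.}
At any incentive, the choice distributions of $I_0$ and $I_s$ differ by at most $2(m+1)\varepsilon\le w\kappa$ in $\ell_1$. Thus $U_s(\pi)\le U^*$ for every $\pi$ that is not cheap, and hence for every $\pi\notin\calZ_s$. In $I_s$, each round outside $\calZ_s$ therefore has expected regret at least $\varepsilon$. The other rounds have nonnegative expected regret.

Because of the captives, each named arm has probability at least $w/2$ in $I_s$ at every incentive. Bounding KL divergence by $\chi^2$ divergence, one round contributes at most $8(m+1)^2\varepsilon^2/w\le160m^3\varepsilon^2$ to the divergence between the two instances. A round in $\calZ_z$ with $z\ne s$ contributes nothing.

If the regret on $I_0$ exceeds $\varepsilon T$, then \eqref{eq:lower} holds. Otherwise, under $I_0$, the expected number of rounds that are not cheap is at most $80m^2\varepsilon T$. Choose $s$ so that the expected number of rounds in $\calZ_s$ under $I_0$ is at most $2^{-m}T$. By the chain rule, the laws of the two transcripts satisfy
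\[
\KL(\mathbb P_0\,\|\,\mathbb P_s)\le160m^3\varepsilon^2\big(80m^2\varepsilon T+2^{-m}T\big)\le\frac{12800}{320^3}+\frac{160}{320^2}<\frac1{50}.
\]
By Pinsker's inequality, their total variation distance is at most $1/10$. Under $I_s$, the expected number of rounds in $\calZ_s$ is then at most $T/2+T/10$. The regret on $I_s$ is at least $\frac25\varepsilon T$, which is \eqref{eq:lower}.\qed

\section{Proof of Proposition~\ref{prop:moments}}\label{app:moments}

For each $l\in\{0,\dots,n\}$, apply Lemma~\ref{lem:spanner} to the multilinear monomials in $g_1,\dots,g_l$, and separately to those in $g_{l+1},\dots,g_n$. The hypothesis holds because a product of two multilinear monomials has exponents at most two. When there are no variables, use the list $(1)$ instead. Put $\delta=7\sqrt K\sigma$.

Fix $A\subseteq[n]$. Let $\gamma_l=g_l$ for $l\in A$, and $\gamma_l=1$ otherwise. Write
\[
f_l=\gamma_1\cdots\gamma_l,\qquad h_l=\gamma_{l+1}\cdots\gamma_n,\qquad f=f_n .
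\]
Let $p_l$ and $q_l$ be the approximations of $f_l$ and $h_l$ from the lemma, with $p_0=q_n=1$. Define the residuals
\[
r_l=\gamma_lp_{l-1}-p_l,\qquad r'_l=\gamma_lq_l-q_{l-1}\qquad(l\in[n]).
\]
Since $|\gamma_l|\le1$, each residual has $L^2(\bar\nu)$ norm at most $2\sqrt\delta$. Telescoping gives
\[
f-p_n=\sum_{l=1}^nr_lh_l,\qquad h_l-q_l=\sum_{k>l}\gamma_{l+1}\cdots\gamma_{k-1}\,r'_k .
\]
In absolute value, both are at most $\rho:=\sum_l(|r_l|+|r'_l|)$ pointwise. Set $F=p_n^2+2p_n\sum_lr_lq_l$. Then
\[
f^2-F=2p_n\sum_lr_l(h_l-q_l)+(f-p_n)^2 .
\]
Since $|p_n|\le4K$, we obtain the pointwise bound
\[
|f^2-F|\le9K\rho^2\le\Phi:=18Kn\sum_l\big(r_l^2+(r'_l)^2\big).
\]
Both measures are nonnegative, so
\begin{equation}\label{eq:sandwich}
|(\nu-\bar\nu)(f^2)|\le|(\nu-\bar\nu)(F)|+|(\nu-\bar\nu)(\Phi)|+2\bar\nu(\Phi).
\end{equation}
The last term is at most $288Kn^2\delta=\order(K^{3/2}n^2\sigma)$.

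Each of $p_l,q_l,r_l,r'_l$ is a combination, with coefficients in $[-1,1]$, of a list of at most $12K$ multilinear monomials. These lists do not depend on $A$. For example, the list for $r_l$ consists of the list for $p_{l-1}$, the same list multiplied by $g_l$, and the list for $p_l$. Moreover, $r_l$ involves only $g_1,\dots,g_l$, and $q_l$ involves only $g_{l+1},\dots,g_n$. Every monomial in the expansions of $F$ and $\Phi$ therefore has all exponents at most two.

The expansion of $F$ uses a fixed list of $\order(nK^3)$ monomials, with coefficients at most $2$ in absolute value. The expansion of $\Phi$ uses a fixed list of $\order(nK^2)$ monomials, with coefficients at most $18Kn$ in absolute value. Each of these monomials $\psi$ satisfies $\E|(\nu-\bar\nu)(\psi)|\le\sigma$. The expected maximum over $A$ of the first two terms in \eqref{eq:sandwich} is thus $\order(K^3n^2\sigma)$.\qed

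\end{document}
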